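# On the optimal distortion between satellite copies, and between limbs, of the Mandelbrot set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lomonaco and Petersen proved that the Douady–Hubbard homeomorphism between two satellite copies of the Mandelbrot set is quasi-conformal exactly when the denominators $q,\tilde q$ of their rotation numbers agree. We strengthen both halves of this result. For $q\ne\tilde q$ we show that the optimal growth of the distortion is the inverse square of the distance to the root. Moreover no extension has distortion in $L^{3/2+1/q}$, so none is a David map. For $q=\tilde q$ we prove the Branner–Fagella conjecture: their homeomorphism between the entire limbs extends quasi-conformally to the plane.

## 1. Introduction

Let $P_\lambda(z)=z^2+\lambda/2-\lambda^2/4$ be the quadratic polynomial whose fixed point $\alpha=\lambda/2$ has multiplier $\lambda$. Its connectedness locus, the logistic Mandelbrot set, covers the Mandelbrot set twice, with branching only at $\lambda=1$. At each root of unity $\omega=e^{2\pi ip/q}$ are attached a hyperbolic component, a satellite copy and a limb,
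$$H_{p/q}\subset M_{p/q}\subset L_{p/q}.$$
For $q=1$ the last two are the right half of the logistic Mandelbrot set. Straightening [DH, Ha] gives a homeomorphism
$$\xi:M_{p/q}\to M_{\tilde p/\tilde q}.$$

Lyubich [Ly1] showed that $\xi$ is quasi-conformal (q-c) away from the root. Lomonaco and Petersen proved that it has no q-c extension at the root if $q\neq\tilde q$ [LP1], and later that it has one if $q=\tilde q$ [LP2]. For $q=\tilde q$, Branner and Fagella [BF1, BF2] constructed a homeomorphism $L_{p/q}\to L_{\tilde p/q}$. They extended it to a neighborhood of the limb minus its root, quasi-conformally outside the limb. They conjectured that it is the restriction of a q-c map; see [LP1, §1].

Two questions remain. How badly does quasi-conformality fail for different denominators? And does it hold on the whole limb for equal ones?

An orientation preserving homeomorphism $\Psi\in W^{1,1}_{loc}$ has *finite distortion* if $\|D\Psi\|^2\le K\det D\Psi$ for an a.e. finite function $K\ge1$. The least such function is denoted $K_\Psi$. The map is *David* if $e^{aK_\Psi}$ is locally integrable for some $a>0$.

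**Theorem 1.** *Let $p/q$ and $\tilde p/\tilde q$ be irreducible, with $q\ne\tilde q$.*

*(a) The map $\xi$ extends to a homeomorphism $\Xi$ of $\mathbb C$ of finite distortion with*
$$K_\Xi(\lambda)\le C\,(1+|\lambda-\omega|^{-2})\quad\text{a.e.},\qquad K_\Xi\in L^s_{loc}\quad\text{for all } s<3/2 .$$

*(b) Let $\Psi$ be any homeomorphism of finite distortion, defined near $\omega$ and equal to $\xi$ on $M_{p/q}$. Then*
$$\operatorname*{ess\,lim\,sup}_{\lambda\to\omega}|\lambda-\omega|^2K_\Psi(\lambda)>0,$$
*and $K_\Psi^{3/2+1/q}$ is not integrable near $\omega$. In particular $\xi$ has no David extension.*

**Theorem 2.** *For irreducible $p/q$ and $\tilde p/q$, the Branner–Fagella homeomorphism $L_{p/q}\to L_{\tilde p/q}$ is the restriction of a q-c homeomorphism of $\mathbb C$.*

Theorems 1 and 2 contain the main theorems of [LP1] and [LP2] respectively, and their proofs use neither. The pointwise lower bound in Theorem 1(b) is implicit in the estimates of [LP1]. The matching upper bound and the integral obstruction are new. The pointwise rate is thus optimal, but we do not decide the integrability exponents in $[3/2,\,3/2+1/q)$.

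The ideas are as follows. For equal denominators the whole surgery takes place in Böttcher coordinates, so its dilatation does not depend on the parameter. For different denominators we compare both copies with $M_{0/1}$. Each comparison costs $|\lambda-\omega|^{-2}$, but the two distortions can be placed on disjoint sets, so they do not multiply. For the lower bound we return to the spirals at Misiurewicz tips used in [LP1], and measure their Euclidean size.

## 2. Outline of the proof of the main theorems

We drop the index $p/q$. A tilde marks the objects attached to the second rotation number, whose parameter is called $\mu$. Constants depend only on the rotation numbers. Put $d=2^q$ and
$$f_\lambda=P_\lambda^q,\qquad v_\lambda=f_\lambda(0),\qquad \Lambda=q\log(\lambda/\omega),\qquad \tau=\frac{\pi i}{q^2}\,\frac{\lambda+\omega}{\lambda-\omega}=\frac{2\pi i}{q\Lambda}+O(\Lambda).$$
The coordinate $\tau$ sends $|\lambda|>1$ to the upper half-plane. The multiplier map $\rho$ of $H$ is a local coordinate at $\omega$, and $H$ contains a half-plane $\{\Im\tau>C_0\}$.

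Let $W$ be the wake of $L$. A complex affine function $Z$ of the logarithm of the Douady–Hubbard uniformization maps $W\setminus L$ onto $\{0<\Re\zeta<1,\ \Im\zeta>0\}$. For $\theta>0$ define a triangle and a Jordan domain by
$$T^\theta=\{0<\Im\zeta<\theta\min(\Re\zeta,1-\Re\zeta)\},\qquad \Omega^\theta=Z^{-1}(T^\theta)\cup (L\setminus\{\omega\}).$$
Write $T=T^1$, $\Omega=\Omega^1$ and $\Omega^*=\Omega^{1+1/d}$. The left and right sides of a triangle form its *roof*. We parametrize the roof of $T$ by
$$r(x)=d^{-x}\tfrac{1+i}2\quad(x\ge0),\qquad r(x)=1+d^{x}\tfrac{i-1}2\quad(x\le0).$$

For $n\geq1$ let $\Gamma_n$ be the closure of $Z^{-1}(d^{-n}\cdot\text{right side of }T)$. This arc joins $\partial\Omega$ to a tip $\lambda_n$ of $M$ with $f^n_{\lambda_n}(v_{\lambda_n})=\alpha$. Define $\Gamma_{-n}$ and $\lambda_{-n}$ by the symmetry $\zeta\mapsto1-\bar\zeta$. The two tips lie in the limbs of $M$ with internal angles $\pm1/(n+1)$.

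Parabolic implosion locates these curves.

**Proposition 3.**

*(a) The map $\gamma=\tau\circ Z^{-1}\circ r$ is a bi-Lipschitz embedding of $\mathbb R$, and $\gamma(x)=x+O(1)$.*

*(b) On $\Omega$ we have $\Im\tau\ge c>0$. Fix $\theta<\theta'$. In the $\tau$-plane, every point of $\Omega^\theta$ is joined to $\{\Im\tau\ge C_0+1\}$ by a path of bounded length which stays a definite distance from $\partial\Omega^{\theta'}$.*

*(c) On $\Gamma_{\pm n}$ we have $\tau=\pm n+O(1)$.*

Next we need to pass from dynamical planes to parameter planes. Let $U$ be a Jordan domain. An open set $V\subset U$ is *thin* if, for some $R$, every hyperbolic disk of radius $R$ in $U$ contains one of radius $1/R$ disjoint from $V$. This property is q-c invariant.

A *box map* is a holomorphic map $G:V\to U$ with exactly one critical value, where $V$ is thin and each component of $V$ is a Jordan domain mapped properly onto $U$. Put $B=\overline U\setminus V$. A *hybrid conjugacy* between box maps is a q-c conjugacy $U\to\tilde U$ with $\bar\partial=0$ a.e. on the non-escaping set.

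A family $G_\lambda$ of box maps is *holomorphic* if its critical value is holomorphic in $\lambda$, and $B_\lambda$ moves under a holomorphic motion $h_\lambda$ which commutes with the boundary values of every branch.

**Proposition 4.** *Let $G_\lambda$ and $\tilde G_\mu$ be holomorphic families based at $\lambda_0$ and $\mu_0$, and let $\phi$ be a $K$-q-c hybrid conjugacy from $G_{\lambda_0}$ to $\tilde G_{\mu_0}$. Write $\lambda\approx\mu$ if $\tilde h_\mu\phi h_\lambda^{-1}|_{B_\lambda}$ extends to a hybrid conjugacy. Call a parameter rigid if it is related to at most one parameter of the other family.*

*Suppose $\lambda_0$ and $\mu_0$ are rigid and are limits of other rigid parameters. Then there is a $2K$-q-c homeomorphism $\Phi$ between neighborhoods of $\lambda_0$ and $\mu_0$ with $\lambda\approx\Phi(\lambda)$.*

For quadratic-like maps this is Lyubich's transverse quasi-conformality theorem [Ly1], of which [LP2] gives a quantitative version. The extension to box maps is what reaches the rest of the limb.

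Let $\delta(\lambda)$ be the hyperbolic distance in $\Omega^*$, with curvature $-1$, from $\lambda$ to the center $\lambda_*$ of $H$. Surgery and Proposition 4 give:

**Proposition 5.** *There is a homeomorphism $\Xi:\overline\Omega\to\overline{\tilde\Omega}$, locally q-c in $\Omega$ and equal to $\xi$ on $M$, which sends $\gamma(x)$ to $\tilde\gamma(x)$ and $\Gamma_{\pm n}$ to $\tilde\Gamma_{\pm n}$. Moreover:*

*(a) If $q=\tilde q$, then $K_\Xi$ is bounded and $\Xi|_L$ is the Branner–Fagella homeomorphism.*

*(b) If $q\ne\tilde q$, then $K_\Xi(\lambda)\le C\max\big(e^{\delta(\lambda)},e^{\tilde\delta(\Xi(\lambda))}\big)$ a.e.*

The lower bound rests on an estimate of averages.

**Proposition 6.** *Let $q\ne\tilde q$ and let $\Psi$ be as in Theorem 1(b). There are $c,\epsilon>0$ such that, for all large $N$ and at least half of the integers $n\in[N,2N)$, the mean of $K_\Psi$ over $D_n=\mathbb D(\lambda_n,\epsilon n^{-2-1/q})$ is at least $cn^2$.*

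*Proof of Theorems 1 and 2.* A bi-Lipschitz embedding of $\mathbb R$ extends to a bi-Lipschitz homeomorphism of the plane [Tu]. So $\Xi$ extends over the complement of $\Omega$ in the sphere as a map which is bi-Lipschitz in the coordinates $\tau,\tilde\tau$. After a q-c correction compactly supported there, it fixes $\lambda=\infty$. Analytic arcs and points are removable, so Theorem 2 follows from Proposition 5(a).

Now let $q\ne\tilde q$. By Proposition 3(b) and the hyperbolic metric of $\{\Im\tau>C_0\}$, we have $e^{\delta}\le C(1+|\tau|)^2$ on $\Omega$, and likewise on $\tilde\Omega$. We claim that
$$|\tilde\tau(\Xi(\lambda))|\le C(1+|\tau(\lambda)|).$$

Let $\Sigma_n$ be the union of $\Gamma_{\pm n}$, the two limbs of $M$ containing $\lambda_{\pm n}$, and the arc $|\operatorname{Log}\rho|=2\pi/(n+1)$ in $\overline H$. This continuum separates $\omega$ from $\gamma(0)$ in $\overline\Omega$, and $\Xi(\Sigma_n)=\tilde\Sigma_n$. By Proposition 3(c) and the Yoccoz inequality (C5) below, $|\tau|\asymp n$ on $\Sigma_n$.

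Since $\tau(\Omega)$ is a bi-Lipschitz half-plane, $\lambda$ can be joined to $\gamma(0)$ off $\Sigma_n$ for some $n\asymp1+|\tau(\lambda)|$. If $|\tilde\tau(\Xi(\lambda))|$ were much larger than $n$, then $\Xi(\lambda)$ could be joined to $\tilde\omega$ off $\tilde\Sigma_n$. This would contradict the separation, so the claim holds.

Proposition 5(b) now gives the pointwise bound in Theorem 1(a). Moreover $K_\Xi$ is bounded off the strip $0\le\Im\tau\le C_0$, and $|d\lambda/d\tau|\asymp|\tau|^{-2}$ near $\omega$. So the integral of $K_\Xi^s$ near $\omega$ is at most $C+C\int_1^\infty x^{2s-4}dx$, which is finite for $s<3/2$. The case $s=1$ and Cauchy–Schwarz give $\Xi\in W^{1,1}$ across $\omega$.

Finally, $|\lambda-\omega|\asymp1/n$ on $D_n$, and these disks have bounded overlap by Proposition 3(c). Proposition 6 gives the first assertion of Theorem 1(b). By Jensen's inequality it also gives $\int_{D_n}K_\Psi^s\ge c\,n^{2s-4-2/q}$ for half of each dyadic block of integers. The sum diverges for $s=3/2+1/q$. ∎

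## 3. Proofs

### 3.1. Notation and classical results

For $\lambda\in W\cup\{\omega\}$, exactly $q$ rays land at $\alpha$. On the sector between them which contains $0$, let $\zeta$ be the complex affine function of the logarithm of the Böttcher coordinate for which the angles fill $[0,1]$ and the potential is a positive multiple of $\Im\zeta$. Then $Z(\lambda)=\zeta(v_\lambda)$.

The $q$ rays landing at $-\alpha$ divide $[0,1]$, from left to right, into intervals $I_0,\dots,I_q$ of lengths $2^{-k_j}$, where $k_0=k_q=q$. Let $a_j:[0,1]\to I_j$ be increasing and affine. Put $T_j=a_jT$, and let $a_w$ denote the composition along a word $w$. Over $I_j$ the first return to the sector is $P_\lambda^{k_j}$, and it reads $a_j^{-1}$ in the coordinate $\zeta$. The inverse $b_\lambda$ of $\zeta$ is defined off the vertical slits below the points $a_wZ(\lambda)$, $w\neq\emptyset$. There are no slits if $\lambda\in L$.

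For $\lambda\in\Omega$, the images of roofs under $b_\lambda$ land at $\pm\alpha$ and bound the following Jordan domains:

- $U=U_\lambda$, from the roof of $T$;
- $U_0$, from the roofs of $T_0$ and $T_q$;
- the *side pieces* $U_j$, from the roofs of $T_j$ for $0<j<q$.

The return map $F_\lambda=P_\lambda^{k_j}:U_j\to U$ is conformal on each side piece. On $U_0$ it equals $f_\lambda$ and has degree two.

We use the following known results.

**(C1)** [DH, Ha, Mi] The map $f_\lambda:U_0\to U$ thickens, locally holomorphically in $\lambda\in\Omega$, to a quadratic-like map whose filled Julia set consists of the points staying in $\overline{U_0}$. This set is connected for $\lambda\in M$, and is otherwise a Cantor set of area zero.

For words $w$ in $\{0,q\}$, the parameter rays at $a_w(0),a_w(1)\in(0,1)$ land at the tuned dyadic tips of $M$, and $\xi$ respects these labels. Such a tip does not disconnect $M$. Exactly two parameter rays land at $\omega$.

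Straightening is holomorphic on the interior of a copy. Polynomials on the boundary of the Mandelbrot set are q-c rigid.

**(C2)** [AIM, Ly2] A holomorphic motion $h_\lambda$ over a disk extends to the plane. Its Beltrami coefficient is holomorphic in $\lambda$, and its dilatation is at most $e^{\operatorname{dist}(\lambda,\lambda_0)}$, where $\lambda_0$ is the base point. For holomorphic $z(\lambda)$, the map $\lambda\mapsto h_\lambda^{-1}(z(\lambda))$ is constant or locally quasi-regular, with the same bound at $\lambda$.

**(C3)** [Ri] Suppose a homeomorphism is q-c off a closed set and agrees on that set with a q-c map. Then it is q-c, and the two derivatives agree a.e. on the set.

**(C4)** (Shishikura; see [ALS].) Almost every parameter in the Mandelbrot set is hyperbolic or infinitely renormalizable.

**(C5)** [Hu] The limbs of $M$ with internal angles $\pm1/(n+1)$ tend to $\omega$. On them, $\operatorname{Log}\rho$ lies in a disk of radius $O(1/n)$ tangent to $i\mathbb R$ at $\pm2\pi i/(n+1)$.

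**(C6)** (Lavaurs' theorem; for $q$ petals see [K1, §2] and [K2, §2].) Evaluate $f_\lambda^n(v_\lambda)$ at $\tau(\lambda)=\pm(n-\sigma)$. As $n\to\infty$ it converges, locally uniformly in $\sigma\in\mathbb C$, to an entire function $\psi_\pm(\sigma)$. This function satisfies $\psi_\pm(\sigma+1)=f_\omega(\psi_\pm(\sigma))$ and maps a left half-plane conformally onto a repelling petal of $f_\omega$.

We also use the standard *filling construction*. Consider two Jordan domains with piecewise smooth boundaries and non-zero angles, except at one vertex each, near which the domain is invariant under a repelling holomorphic germ. An orientation preserving piecewise diffeomorphism of the boundaries which conjugates the germs has a q-c extension conjugating the germs. Indeed, extend it between the compact quotient annuli with the appropriate twist, lift, and fill in the remaining polygon.

### 3.2. Proof of Proposition 3

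Parts (a) and (b) are a form of the Douady–Sentenac *tour de valse*. Finer results on parameter rays appear in [K1].

*Parts (a) and (b).* Fix a sign. One of the rays landing at $\alpha$ for $P_\omega$ does so through the petal of $\psi_\pm$. Parametrize the basin of infinity by $\beta(w)$, $\Im w>0$, using the logarithmic Böttcher coordinate scaled like $\zeta$ and centered on this ray. Then $f_\omega\beta(w)=\beta(dw)$. For $w$ in a compact set and $k$ large, $\beta(d^{-k}w)$ lies in the petal. Hence there is a univalent map $S_\pm$ of the upper half-plane with
$$\psi_\pm\circ S_\pm=\beta,\qquad S_\pm(dw)=S_\pm(w)+1 .$$

Define $\lambda(w)$ by $\tau(\lambda(w))=\mp S_\pm(w)$. Let $w=d^{-n}w'$ with $w'$ in a compact set. By (C6), $f^n_{\lambda(w)}(v_{\lambda(w)})\to\beta(w')$. So $\lambda(w)$ lies outside the connectedness locus, where we continue $Z$ analytically. Continuity of the Green function gives
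$$\Im Z(\lambda(w))=\Im w+o(|w|)$$
as $w\to0$ non-tangentially. By the gradient estimate for harmonic functions, $(Z\circ\lambda)'\to1$. Hence $Z(\lambda(w))=x_\pm+w+o(w)$ with $x_\pm\in\mathbb R$.

Since $\lambda(w)\to\omega$, Lindelöf's theorem shows that the parameter ray at $x_\pm$ lands at $\omega$. We may therefore choose the branch of $Z$ so that $x_\pm\in\{0,1\}$. Inverting,
$$\tau(Z^{-1}(x_\pm+w))=\mp S_\pm(w)+o(1)\qquad(w\to0\text{ non-tangentially}).\tag{1}$$
In particular $x_+\ne x_-$. As $\tau(\Omega)$ lies above its boundary, orientation forces $x_+=0$ and $x_-=1$.

By (1), each end of $\tau(\partial\Omega^\theta)$ is $C^1$-asymptotic to a simple analytic curve whose parametrization commutes with translation by $1$. Since $S_\pm$ is open and injective, these curves lie in the open upper half-plane and are disjoint for different $\theta$. This proves (a), for every $\theta$. It also shows that any two of the curves $\tau(\partial\Omega^\theta)$ and $\mathbb R$ are a positive distance apart. To obtain the paths in (b), straighten $\tau(\Omega^\theta)$ to a half-plane by a bi-Lipschitz map and move vertically.

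*Part (c).* We treat $\Gamma_n$; the other case is symmetric. Let $Y$ be the compact set of limits of $f_\lambda^{n-1}(v_\lambda)$ along sequences with $\lambda\in\Gamma_n$, $n\to\infty$ and $\lambda\to\omega$.

We first show that $\alpha\notin Y$, by an argument of the kind used in [PZ]. For $\lambda\in\Gamma_n$ we have $-f_\lambda^{n-1}(v_\lambda)=b_\lambda(1+te^{3\pi i/4})$ for some $t\ge0$. All slits lie in $\{\Im\zeta\le d^{-n}(1-\Re\zeta)\}$, because this set contains $Z(\lambda)$ and is preserved by every $a_j$. Suppose $b_\lambda(1+te^{3\pi i/4})\to-\alpha$. Then $t\to0$, and the maps $w\mapsto b_\lambda(1+tw)$ subconverge on the sector $\pi/2<\arg w<7\pi/8$. The limit $b$ takes values in the filled Julia set of $P_\omega$ and satisfies $f_\omega b(w)=b(dw)$. It attains the boundary point $-\alpha$, so it is constant. Thus $-\alpha$ is fixed, which is false.

Points of $Y$ with positive potential lie on the image of the right side of $T_0$. So $Y$ misses the closed dynamical ray $R$ over $\zeta=0$. Choose Jordan domains $Y\subset D'\Subset D\Subset\mathbb C\setminus R$.

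Every component $O$ of $\psi_+^{-1}(D')$ is bounded. To see this, let $D'_k\Subset D_k$ be the components of $f_\omega^{-k}(D')$ and $f_\omega^{-k}(D)$ containing $\psi_+(O-k)$. The critical orbits tend to $\alpha\notin\overline D$, so $f_\omega:D_{k+1}\to D_k$ is conformal for $k\ge k_0$. Any limit of the inverse branches $D_{k_0}\to D_k$ takes values in the filled Julia set and attains $\alpha$, so it is constant. Hence $\overline{D'_k}$ tends to $\alpha$ and is eventually a compact subset of the petal. Therefore $O-k$ is bounded.

Now suppose (c) fails. By (a), along a subsequence the initial points of the arcs $n-1-\tau(\Gamma_n)$ converge, while their diameters tend to infinity. Limits of initial subarcs are arbitrarily large continua through one point. By (C6) they lie in $\psi_+^{-1}(Y)$, which is a contradiction. ∎

### 3.3. Proof of Proposition 4

We construct Lyubich's lamination by hybrid classes inside a Teichmüller space. Transversality comes from the contraction of the push-forward of quadratic differentials, as in the work of Thurston and Epstein.

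Write $G:V\to U$ for $G_{\lambda_0}$ and $v$ for its critical value. Let $\mathcal B$ be the unit ball of $L^\infty(U\setminus V)$.

*Step 1: a manifold of box maps.* Two Beltrami coefficients define the same point of $\operatorname{Teich}(U)$ when they differ by a q-c self-map which is the identity on $\partial U$. For $\operatorname{Teich}(U\setminus\{v\})$ the self-map must also fix $v$. Both spaces are complex Banach manifolds. The projections from Beltrami coefficients have local holomorphic sections, and the tangent spaces are dual to the spaces $Q$ of integrable holomorphic quadratic differentials [GL].

Let $\pi:\operatorname{Teich}(U\setminus\{v\})\to\operatorname{Teich}(U)$ forget $v$. For $\beta\in\mathcal B$ put
$$\sigma([\nu],\beta)=[\,G^*\nu\text{ on }V,\ \beta\text{ on }U\setminus V\,]\in\operatorname{Teich}(U).$$
This is well defined. Indeed, a self-map fixing $\partial U\cup\{v\}$ lifts to each component of $V$ with identity boundary values. By (C3) and compactness, these lifts glue with the identity on $B$ to a q-c map. The local sections show that $\sigma$ is holomorphic. Let
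$$X=\{(t,\beta):\sigma(t,\beta)=\pi(t)\}.$$

For $x=([\nu],\beta)\in X$, let $w_0,w_1:U\to\mathbb D$ integrate $\nu$ and $G^*\nu+\beta$, with the same boundary values. We obtain a box map $G_x=w_0Gw_1^{-1}$ with *marking* $w_1|_B$. The point $x$ and this marked map, taken up to conformal conjugacy, determine each other.

The $t$-derivative of $\pi-\sigma$ at $x$ is the adjoint of
$$\iota-(G_x)_*:Q(\mathbb D)\to Q(\mathbb D\setminus\{w_0(v)\}),$$
where the inclusion $\iota$ is an isometry onto a subspace of codimension one. Luecking's theorem [Lu] states that a set occupying a definite proportion of every hyperbolic disk of some fixed radius carries a definite proportion of the norm of every element of $Q(\mathbb D)$. Since $w_1(V)$ is thin, it follows that $\|(G_x)_*\|<1$.

Thus $\iota-s(G_x)_*$ is bounded below for $0\le s\le1$. By constancy of the index, its cokernel has dimension one. So the $t$-derivative is onto, with one-dimensional kernel. By the implicit function theorem, $X\to\mathcal B$ is locally a holomorphic product whose fibers $X_\beta$ are Riemann surfaces.

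*Step 2: leaves.* Say that two points of $X$ lie on the same *leaf* if their box maps have a hybrid conjugacy respecting the markings.

Given $x\in X$ and $\beta'\in\mathcal B$, push $\beta'$ forward by $w_1$, pull it back by the iterates of $G_x$, and extend by zero on the non-escaping set. The resulting structure $\nu'$ is $G_x$-invariant. The point $([w_0^*\nu'],\beta')$ belongs to $X$, and it is the only point over $\beta'$ on the leaf of $x$. So the leaves are disjoint holomorphic sections over $\mathcal B$. They do not expand Teichmüller distances. Hence in a product chart the leaves near a given point form a holomorphic motion.

Fix $x_0\in X_0$ and $\beta\neq0$, and put $\beta_s=s\beta/\|\beta\|$. Given $\|\beta\|<s_0<1$, cover the leaf of $x_0$ over $|s|\le s_0$ by finitely many charts. On a neighborhood of $x_0$, the holonomies $X_0\to X_{\beta_s}$ are then q-c. By (C2) their Beltrami coefficients are holomorphic in $s$, and they vanish at $s=0$. The Schwarz lemma bounds them by $|s|/s_0$. So on small neighborhoods of $x_0$, the dilatation of the holonomy $X_0\to X_\beta$ exceeds that of $\beta$ by arbitrarily little.

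*Step 3: the two families.* Extend the motion of $\partial U\cup\{v\}$ to $U$, lift it to $V$, and glue with $h_\lambda$. This realizes $G_\lambda$, marked by $h_\lambda$, as a holomorphic curve in $X$. In the same way $\tilde G_\mu$, marked by $\tilde h_\mu\phi$, is a holomorphic curve. The two base points lie on one leaf.

Let $\varpi$ and $\tilde\varpi$ be the projections of these curves to $X_0$ along the leaves. By (C2) and Step 2 they are constant or quasi-regular. Near the base points their dilatations are at most $\sqrt2$ and $\sqrt2K$. Moreover $\varpi(\lambda)=\tilde\varpi(\mu)$ implies $\lambda\approx\mu$.

Rigidity of the base points shows that neither projection is constant. If one had local degree at least two, a nearby rigid parameter of the other family would be related to two parameters. So both are local homeomorphisms, and we take $\Phi=\tilde\varpi^{-1}\varpi$. ∎

Quadratic-like families are locally holomorphic families of box maps: keep $\partial U$ fixed, lift to $\partial V$, and apply (C2). Parameters in a copy of the Mandelbrot set are rigid, because straightening is injective there. For two such families, $\Phi$ therefore extends the Douady–Hubbard homeomorphism between the copies.

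### 3.4. Proof of Proposition 5

The surgery is a variant of those in [BD, BF1, BF2]. We carry it out in two cases. In each we choose a union $U'$ of pieces and put $A_\lambda=\overline U\setminus U'$. We then choose a *marking* $m_\lambda$ from $A_\lambda$ onto the target region $\tilde\Pi$, where $\Pi$ denotes $T\setminus\bigcup T_j$ together with the roof of $T$. The marking sends $b_\lambda(r(x))$ to $\tilde r(x)$ and conjugates the return maps on $\partial U'$.

**Limb case:** $q=\tilde q\ge2$ and $U'=\bigcup_j U_j$. Choose a piecewise affine homeomorphism $m:\Pi\to\tilde\Pi$ which is affine between corresponding edges. Put $m_\lambda=m\circ b_\lambda^{-1}$. Its dilatation does not depend on $\lambda$.

**Copy case:** the target rotation number is $0/1$ and $U'=U_0$. Cut $A_{\lambda_*}$ into a left and a right half along the image of the segment from $1/d$ to the apex of $T$. Cut $\Pi_{0/1}$ along its vertical diagonal. The filling construction gives a q-c marking $m$ of $A_{\lambda_*}$ which respects the halves. The germ used at $-\alpha$ is $z\mapsto-f(-z)$.

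Enlarge the side pieces by using the triangles $a_jT^{1+1/d}$. The enlarged pieces lie in the right half, and their boundaries move holomorphically over $\Omega^*$. Extend these motions to their interiors by (C2), and use $b_\lambda b_{\lambda_*}^{-1}$ elsewhere. For $\lambda\in\Omega$ this gives $h_\lambda:A_{\lambda_*}\to A_\lambda$, which is $e^{\delta(\lambda)}$-q-c and *conformal on the left half*. Put $m_\lambda=m\circ h_\lambda^{-1}$. Cutting from $1-1/d$ instead makes $h_\lambda$ conformal on the right half.

*Step 1: surgery.* We claim that for each $\lambda\in\Omega$ there is a unique $\mu=\chi(\lambda)\in\tilde\Omega$ with the following property. There is a q-c conjugacy $\phi:U_\lambda\to\tilde U_\mu$ from $F_\lambda|_{U'}$ to $\tilde F_\mu$, which equals $\tilde b_\mu m_\lambda$ on $A_\lambda$ and has $\bar\partial\phi=0$ a.e. on the non-escaping set. Such a $\phi$ has the same dilatation as $m_\lambda$.

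Let $\mu_*$ be the center of $\tilde H$. Filling and lifting to $U'$ extend $\tilde b_{\mu_*}m_{\lambda_*}$ to a q-c map of $U_{\lambda_*}$. By (C2), $\tilde b_{\mu_*}m_\lambda$ then has q-c extensions $j_\lambda:U_\lambda\to\tilde U_{\mu_*}$, continuous in $\lambda$ and with locally bounded dilatation. Define $g_\lambda=P_{\mu_*}$ off the pieces $\tilde U_i$, and
$$g_\lambda=P_{\mu_*}^{-(\tilde k_i-1)}\circ j_\lambda F_\lambda j_\lambda^{-1}\quad\text{on }\tilde U_i,$$
using the inverse branch from $\tilde U$ onto $P_{\mu_*}(\tilde U_i)$. The definitions agree on the boundaries. So $g_\lambda$ is quasi-regular of degree two, with return map $j_\lambda F_\lambda j_\lambda^{-1}$.

Let $N$ be the union of the pieces $\tilde U_i$ and the domains $P_{\mu_*}^k(\tilde U_0)$ for $0<k<\tilde q$. Its complement is forward invariant. Put the standard structure on that complement, and the $j_\lambda$-image of the standard structure on the non-escaping set in $\tilde U$. Pulling back gives a $g_\lambda$-invariant structure of dilatation at most $K(j_\lambda)^2$.

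The normalized integrating map $\varphi_\lambda$ conjugates $g_\lambda$ to some $P_\mu$, where $\mu$ is the multiplier of the repelling point $\varphi_\lambda(\alpha)$. It preserves Böttcher coordinates off $N$. Hence $\mu\in\tilde\Omega$, and $\phi=\varphi_\lambda j_\lambda$ is as required.

We turn to uniqueness. If $F_\lambda^k(v_\lambda)\in A_\lambda\setminus\{\pm\alpha\}$, then lifting $k$ times gives
$$\tilde Z(\chi(\lambda))=\tilde a_w\big(m_\lambda(F_\lambda^k(v_\lambda))\big),\tag{2}$$
where $w$ labels the lift of $A_\lambda$ containing $v_\lambda$. If $v_\lambda$ does not escape, two solutions are related by a conformal conjugacy of their domains $\tilde U$ which preserves Böttcher coordinates. Pulling it back shows that the Böttcher conjugacy extends conformally to the plane. So the two solutions coincide.

*Step 2: $\chi$ is the Douady–Hubbard map on $M$.* Let $\lambda\in M\setminus\{\omega\}$. We may assume that $m_\lambda$ conjugates the germs $z\mapsto-f(-z)$ near $-\alpha$. In the limb case it already does. In the copy case, change it in the interior by the filling construction; the new polynomial is hybrid equivalent to the old one, hence equal to it.

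Then $\phi$ conjugates these germs on a full neighborhood of $-\alpha$, and it is odd on $U_0$. So $z\mapsto-\phi(-z)$ extends $\phi$ near $\alpha$ to a hybrid equivalence of the quadratic-like maps.

We also obtain continuity. Suppose $\lambda^{(k)}\to\lambda$ in $\Omega$. A subsequence of $\varphi_{\lambda^{(k)}}$ converges. So every limit of $\chi(\lambda^{(k)})$ gives a polynomial q-c conjugate to $P_{\chi(\lambda)}$, conformally near infinity. By rigidity (C1), $\chi$ is continuous at the points of $\partial M\setminus\{\omega\}$. It is continuous on the interior of $M$, where it is the Douady–Hubbard map. By (2) it is continuous wherever $v_\lambda$ escapes, and it extends to $\partial\Omega\setminus\{\omega\}$ as $\gamma(x)\mapsto\tilde\gamma(x)$.

*Step 3: the limb case off $M$.* The construction is symmetric, so $\Xi:=\chi$ is a bijection. By (2) it is $K(m)$-q-c off $L$.

Let $\lambda_0\in L\setminus M$. The orbit of $0$ under $f_{\lambda_0}|_{U_0}$ enters a side piece, and this persists for nearby $\lambda$. Put
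$$V_\lambda=\bigcup_{k\ge0}\ \bigcup_{0<j<q}(f_\lambda|_{U_0})^{-k}(U_j),\qquad G_\lambda=F_\lambda\circ f_\lambda^k:V_\lambda\to U_\lambda .$$
Each component is a Jordan domain mapped with degree one or two, and the only critical value is $G_\lambda(0)$.

The set $V_{\lambda_0}$ is thin. It misses the collar $b_{\lambda_0}(T\setminus T^{1-2/d})$, so it approaches $\partial U$ only at $\alpha$. Near $\alpha$, both $U$ and the collar are invariant under the linearizable germ $f_{\lambda_0}$, and the hyperbolic metric of $U$ is comparable to $|dz|/\operatorname{dist}(z,\partial U)$. So the backward images of one small disk in the collar have definite hyperbolic size, and they come within bounded distance of every point of $V_{\lambda_0}$.

The critical orbit under $f_\lambda|_{U_0}$ avoids $A_\lambda$, so the Böttcher motion of $A_\lambda$ lifts under all iterates. By the $\lambda$-lemma it extends to the closure of these lifts. This closure is $B_\lambda$, since the remaining points form the Cantor set of (C1). Thus $G_\lambda$ is a holomorphic family of box maps. The same holds for $\tilde G_\mu$ near $\Xi(\lambda_0)$, and $\phi$ is a $K(m)$-q-c hybrid conjugacy between the base maps.

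If $\lambda\approx\mu$, the resulting conjugacy also conjugates $F_\lambda$ to $\tilde F_\mu$. On $B_\lambda$ this holds by construction. On a component of $V_\lambda$ in $U_0$, the two sides of the conjugacy equation are lifts of one map under $\tilde G_\mu$, with the same boundary values. The Cantor set has area zero, so Step 1 gives $\mu=\Xi(\lambda)$.

All parameters are therefore rigid, and by Proposition 4 the map $\Xi$ is $2K(m)$-q-c near $\lambda_0$. Together with Step 2, this shows that $\Xi$ is a homeomorphism of $\Omega$.

*Step 4: the copy case off $M$.* The parameter curves $Z^{-1}(a_w(\text{roof of }T))$, for words $w$ in $\{0,q\}$, cut $\Omega\setminus M$ into Jordan domains, which we call tiles. By (C1) there is one tile for each word, closed up at a tip of $M$. The escape time $k$ of $v_\lambda$ from $U_0$ is constant on each tile, since it can change only on these curves. On a tile, (2) reads
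$$\tilde Z\circ\chi=\tilde a_w\circ m\circ\Theta,\qquad\Theta(\lambda)=h_\lambda^{-1}(f_\lambda^k(v_\lambda)).$$
By (C2), $\Theta$ is quasi-regular with dilatation at most $e^{\delta(\lambda)}$. It is holomorphic over the half on which $h_\lambda$ is conformal.

The map $\chi$ sends the boundary of each tile homeomorphically to the boundary of the corresponding tile. By the argument principle it is a homeomorphism between the tiles. So $\chi:\Omega\to\Omega_{0/1}$ is a continuous bijection, hence a homeomorphism.

For $q\ne\tilde q$, construct $\chi$ on $\Omega$ with the left half conformal, and $\tilde\chi$ on $\tilde\Omega$ with the right half conformal. Put $\Xi=\tilde\chi^{-1}\chi$. At almost every point only one of the two motions contributes dilatation. Hence, with $\mu=\Xi(\lambda)$, the continuous function
$$K(\lambda)=C\max\big(e^{\delta(\lambda)},e^{\tilde\delta(\mu)}\big)$$
bounds $K_\Xi$ off $M$. For the same reason it bounds the dilatation of $\tilde m_\mu^{-1}m_\lambda$, and hence that of the conjugacy $U_\lambda\to\tilde U_\mu$.

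*Step 5: across $M$.* In the limb case put $K(\lambda)=2K(m)$. In both cases $\xi$ has local q-c extensions on $M\setminus\{\omega\}$, by Proposition 4. So $\Xi$ is locally q-c in $\Omega$ by (C3). It is conformal on the interior of $M$.

By (C4) it remains to bound $K_\Xi$ at infinitely renormalizable $\lambda\in M$. The small Julia sets of a deep renormalization avoid $\pm\alpha$ [McM]. So the $K(\lambda)$-q-c conjugacy on $U_\lambda$ restricts to a hybrid equivalence of deep renormalizations. By Proposition 4, near $\lambda$ the map $\xi$ agrees on the corresponding small copy with a $2K(\lambda)$-q-c map. There are countably many copies, and derivatives agree a.e. on coincidence sets. Hence $K_\Xi\le3K(\lambda)$ a.e. on $M$.

Formula (2) shows that $\Xi(\Gamma_{\pm n})=\tilde\Gamma_{\pm n}$. As a homeomorphism between closed disks with one boundary point removed, $\Xi$ extends to the roots.

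*Step 6: identification with the Branner–Fagella map.* Their homeomorphism [BF1] is holomorphic on the interior of $L$. By construction it matches polynomials whose return maps to the critical sector are conjugate on the Julia sets, preserving the order of the rays. So when $v_\lambda$ is an iterated preimage of $\alpha$, it preserves the itineraries through $I_0,\dots,I_q$ of the rays landing at $v_\lambda$. By (2) and continuity, $\Xi$ does the same. Such parameters are dense in $\partial L$, so the two maps agree there.

The map $\Xi$ preserves attracting multipliers and hybrid classes of renormalizations. By (C1) and (C4) it is therefore also holomorphic on the interior of $L$. By the maximum principle the two maps agree on $L$. ∎

### 3.5. Proof of Proposition 6

Steps 1–4 are carried out for both rotation numbers. In a local coordinate centered at $\alpha$ and holomorphic in $\lambda$, we have the normal form
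$$f_\lambda(z)=e^\Lambda z\,(1+az^q+O(z^{q+1})),\qquad a(\omega)\ne0 .$$
Let $\kappa_\lambda$ be the Koenigs coordinate at $\alpha$, with derivative $1$. Let $\mathcal L_\lambda$ be the entire extension of $\kappa_\lambda^{-1}$.

*Step 1: for $\lambda\in\Omega$, both $\kappa_\lambda$ and $\mathcal L_\lambda$ are univalent on disks of radius $c|\Lambda|^{1/q}$.*

It suffices to treat $\lambda$ near $\omega$, where Proposition 3(b) gives $\Re\Lambda\ge c|\Lambda|^2$. Let $R$ be a small multiple of $|\Lambda|^{1/q}$. On $|z|<2R$ we have
$$f_\lambda(z)-z=(e^\Lambda-1)z(1+\varepsilon(z)),\qquad\varepsilon(0)=0,\quad|\varepsilon|<1/10 .$$
Define $y$ by $zy'/y=1/(1+\varepsilon)$ and $y'(0)=1$. It is starlike, and $|y|\asymp|z|$.

On $|z|<R$ we have $f_\lambda'-1=O(\Lambda)$, and so
$$\log\frac{y(f_\lambda(z))}{y(z)}=(e^\Lambda-1)\int_z^{f_\lambda(z)}\frac{dw}{f_\lambda(w)-w}=\Lambda+O(\Lambda^2).$$
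The error vanishes at $0$, so by the Schwarz lemma it is $O(|\Lambda|^2|z|/R)$. Hence $|y\circ f_\lambda|>|y|$ for $0<|z|<c'R$. The local inverse of $f_\lambda$ therefore maps a disk $\{|y|<c''R\}$ univalently into itself, and $\kappa_\lambda$ is univalent there. Koebe's theorem gives the statement for $\mathcal L_\lambda$.

*Step 2: a comb.* Let $E$ be the union of the closed roofs of the triangles $a_q^kT$, $k\ge1$, with the point $1$ removed. It is a comb along the right side of $T$, whose teeth end at $e_k=1-d^{-k}$. Write $E=\bigcup_{k\ge0}a_q^kE_0$, where the compact arc $E_0$ consists of the first tooth and the segment leading to the second.

The image $b_\lambda(E)\cup\{\alpha\}$ moves holomorphically as long as it avoids $v_\lambda$. This holds on the simply connected domain $\Omega'=\Omega\setminus\bigcup_{k\ge1}\Gamma_{-k}$. By Proposition 3(c), $\Omega'$ contains $H$ and all points of $\Omega$ with $\Re\tau$ large.

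At $\lambda_*$ the Julia set is locally connected, so $b_\lambda(\zeta)\to\alpha$ as $\zeta\to1$ in $E$. By the $\lambda$-lemma this holds locally uniformly on $\Omega'$. We can therefore lift the comb:
$$b_\lambda=\mathcal L_\lambda\circ\exp Y_\lambda,\qquad Y_\lambda(a_q\zeta)=Y_\lambda(\zeta)-\Lambda,$$
where $Y$ is continuous on $\Omega'\times E$ and holomorphic in $\lambda$. Step 3 confirms that the logarithm of the multiplier appearing here is $\Lambda$.

Since $f_\lambda(b_\lambda(e_1))=\alpha$, Step 1 shows that
$$u(\lambda)=\Re Y_\lambda(e_1)-\tfrac1q\log|\Lambda|+C$$
is a positive harmonic function on $\Omega'$ for a suitable $C$. For $\zeta\in E_0\setminus\{e_1\}$, injectivity of $b_\lambda$ on $E$ shows that the holomorphic function
$$X_\zeta(\lambda)=(Y_\lambda(\zeta)-Y_\lambda(e_1))/\Lambda$$
omits $\mathbb Z$.

*Step 3: the size of the lifted comb.* First let $\Lambda\ge0$ be real and small. In the coordinate $w=1/(qaz^q)$, the local inverse of $f_\lambda$ is $w\mapsto e^{q\Lambda}w+1+o(1)$ as $w\to\infty$. So on each petal $\{\Re w>R_0\}$ it increases $\Re w$ by at least $1/2$.

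At $\Lambda=0$, each side of $\partial U$ has a fundamental segment in such a petal. This persists for small $\Lambda$, so the tails of the sides tend to $\alpha$ uniformly. Hence $\partial U$ and each tooth depend continuously on $\Lambda\ge0$.

The Julia set of $P_\omega$ is locally connected. So for some fixed $J$, the arc $b_\lambda(a_q^JE_0)$ lies in a fixed compact part of a petal, first for $\Lambda=0$ and then for all small $\Lambda\geq0$. The rest of the comb is obtained from it by the local inverse. In particular the comb does not wind around $\alpha$, which identifies the logarithm in Step 2.

After $O(1/\Lambda)$ steps the comb enters the disk of Step 1. Hence $u=O(1)$ for small $\Lambda>0$. On the petal, $\Lambda^{-1}\log\kappa_\lambda$ is univalent and conjugates the local inverse to translation by $-1$. Koebe's theorem then gives $X_\zeta=O(1)$, uniformly on $E_0$.

Real $\Lambda>0$ corresponds to $\tau\in i\mathbb R_+$. We now move both estimates to $\lambda_n$. The Poisson integral on $\{\Im\tau>C_0+1\}$, evaluated at $\tau=iN$, gives
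$$\int_N^{2N}u\big(x+i(C_0+1)\big)\,dx\le CN .$$
Since $\lambda_n\in\Omega^{1/2}$, Proposition 3 and Harnack's inequality give $\sum_{N\le n<2N}u(\lambda_n)\le CN$. So for at least half of these $n$, both $u(\lambda_n)$ and $\tilde u(\tilde\lambda_n)$ are bounded by a fixed constant. From now on $n$ is such an integer, and is large.

The hyperbolic distance in $\Omega'$ from $\tau=in$ to any point of $\mathbb D(\lambda_n,cn^{-2})$ is at most $\log n+O(1)$. The hyperbolic density of $\mathbb C\setminus\mathbb Z$ at $X$ is at least $1/(1+|X|)$; this is Hempel's bound [He] lifted by $e^{2\pi iX}$. By the Schwarz lemma, $X_\zeta=O(n)$ on that disk, so $\Lambda X_\zeta=O(1)$. Consequently
$$\Re Y_\lambda(\zeta)=-\tfrac1q\log n+O(1)\qquad(\zeta\in E_0,\ |\lambda-\lambda_n|<cn^{-2}).\tag{3}$$

*Step 4: the comb in parameter space.* Put $t=n^{2+1/q}(\lambda-\lambda_n)$. For $|t|\le1$, Proposition 3 gives
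$$\Lambda=\frac{2\pi i}{qn}+O(n^{-2}),\qquad\Re\Lambda\asymp n^{-2},\qquad\frac{d\Lambda}{dt}=O(n^{-2}).\tag{4}$$

The zeros of $\psi_+-\alpha$ are simple, because no critical orbit of $f_\omega$ hits $\alpha$. By (C6) and Proposition 3(c), $|f_\lambda^n(v_\lambda)-\alpha|\asymp n^{-1/q}|t|$. By Step 1, for a small fixed $\epsilon$ the function
$$\eta_\zeta(t)=Y_\lambda(\zeta)-\log\frac{\kappa_\lambda(f_\lambda^n(v_\lambda))}{t}$$
is holomorphic on $|t|<2\epsilon$.

For $\zeta\in E_0$ its real part is bounded by (3), so its derivative is bounded on $D_n=\{|t|<\epsilon\}$. For $\zeta\in a_q^kE_0$, it follows from (4) that on $D_n$
$$-\Re\eta_\zeta\asymp k/n^2,\qquad|\eta_\zeta'|\le Ck/n^2\qquad(k\ge An^2-1),\tag{5}$$
where $A$ is a large constant. Hence $\exp\eta_\zeta$ is a contraction of $\{|t|\le\epsilon/2\}$ into itself. Its fixed point $t(\zeta)$ is continuous in $\zeta$, with continuous logarithm $\ell(\zeta)=\eta_\zeta(t(\zeta))$. At this parameter $f_\lambda^n(v_\lambda)=b_\lambda(\zeta)$.

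For $\zeta$ on the right side of $T$ and close to $1$, uniqueness shows that $t(\zeta)$ is the point of $\Gamma_n$ with $Z=d^{-n}\zeta$. The Böttcher position of $f_\lambda^n(v_\lambda)$ determines $Z(\lambda)$ up to a discrete ambiguity. So $Z=d^{-n}\zeta$ along this whole tail of the comb.

Thus $t_k=t(e_k)$ is the tip of $M$ labeled $a_0^na_q^k(0)$. It lies in the same limb of $M$ as $\lambda_n$, and $\xi(t_k)=\tilde t_k$. Write $\ell_k=\ell(e_k)$.

Let $k,k'\in[An^2,(A+1)n^2]$, and let $\|\cdot\|$ denote the distance to $2\pi i\mathbb Z$. By (5), $e^{-CA}\le|t_k|\le e^{-cA}$. Moreover
$$\big|\ell_{k'}-\ell_k+(k'-k)\Lambda(t_k)\big|=\big|\eta_{e_{k'}}(t_{k'})-\eta_{e_{k'}}(t_k)\big|\le CAe^{-cA}\,\|\ell_{k'}-\ell_k\| .$$
Fix $A$ so large that, for both rotation numbers,
$$\big|\ell_{k'}-\ell_k+(k'-k)\Lambda(t_k)\big|\le\tfrac12\|\ell_{k'}-\ell_k\| .\tag{6}$$

*Step 5: twisting.* Put $m=\tilde qn$, the number of steps in one turn of the target spiral. For $k$ and $k+m$ in the above range, (4) and (6) give
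$$|\tilde\ell_{k+m}+2\pi i-\tilde\ell_k|=O(1/n),\qquad|\ell_{k+m}+2\pi i-\ell_k|\ge\pi/q .\tag{7}$$
The second inequality uses $q\ne\tilde q$. The first gives $|\tilde t_{k+m}-\tilde t_k|<C_1/n$.

If $|\tilde t_{k'}-\tilde t_k|\le4C_1/n$, then (6) gives $\|(k'-k)\tilde\Lambda\|=O(1/n)$. Taking real parts gives $k'-k=O(n)$, and then (4) leaves only boundedly many $k'$. So there are at least $cn^2$ indices $k$ for which the disks $\Delta_k=\mathbb D(\tilde t_k,2C_1/n)$ are disjoint. None of these disks contains $0$.

Let $\mathcal C$ be the limb of $M$ containing $\lambda_n$, with $\lambda_n$ removed. It is connected, and for large $n$ it lies in a fixed disk about $\omega$ on which $\Psi$ is defined. The parameter ray over $d^{-n}$ joins $\lambda_n$ to infinity and avoids both $\mathcal C$ and the parameter comb. So the $\ell_k$ are values of one continuous branch of $\log t$ on $\mathcal C$. The same holds in the target. Hence a suitable lift of $\Psi$ to the logarithmic coordinates sends $\ell_k+2\pi ij$ to $\tilde\ell_k+2\pi ij$ for all $k$ and $j$.

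For $C_1/n<R<2C_1/n$, consider the Jordan domain $O=\Psi^{-1}(\mathbb D(\tilde t_k,R))$. It contains $t_k$ and $t_{k+m}$, but not $0$. By (7), a branch of $\log t$ on $O$ oscillates by at least $\pi/q$. Since $|t_k|\ge e^{-CA}$, the diameter of $O$ is bounded below. Also $\partial O$ meets the segment $[0,t_k]$. So $\partial O\cap D_n$ has length at least some $c>0$ in the coordinate $t$.

We may assume $K_\Psi\in L^1(D_n)$. Then by [HKO], $\Psi^{-1}\in W^{1,2}(\Psi(D_n))$ and
$$\int_{D_n}K_\Psi=\int_{\Psi(D_n)}\|D\Psi^{-1}\|^2 .$$
We compute in the coordinates $t,\tilde t$. Cauchy–Schwarz on almost every circle gives
$$\int_{\Delta_k\cap\Psi(D_n)}\|D\Psi^{-1}\|^2\ge\int_{C_1/n}^{2C_1/n}\frac{c^2}{2\pi R}\,dR=\frac{c^2\log2}{2\pi}.$$
Summing over the disjoint disks shows that the mean of $K_\Psi$ over $D_n$ is at least $c'n^2$. ∎
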